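\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Finiteness in the discrete $L_p$ Minkowski problem]{Finiteness in the discrete $L_p$ Minkowski problem and functional transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finitely supported measure on the unit sphere of $\R^n$. We prove that, if $p$ is irrational, only finitely many convex bodies with the origin in their interior have $L_p$ surface area measure $\mu$. Once $n$ and the number of atoms are fixed, the same holds, with a uniform bound, for all but finitely many rational $p$. In the plane we treat every exponent: for $p<1$ there are infinitely many solutions only when $p=0$ and $\mu$ comes from a parallelogram. No symmetry or genericity is assumed. The main ingredient is to apply the Ax--Schanuel theorem to an arc of solutions and to compare $p$ with one of its Galois conjugates.
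\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $n\geq 2$ and let $K\subset\R^n$ be a convex body with the origin in its interior. Write $h_K$ for its support function and $S_K$ for its surface area measure. The \emph{$L_p$ Minkowski problem} of Lutwak \cite{Lut} asks for the solutions $K$ of
\begin{equation}\label{eq:mink}
h_K^{1-p}\,dS_K=d\mu ,
\end{equation}
where $p\in\R$ and the measure $\mu$ on $S^{n-1}$ are given. It contains the classical Minkowski problem ($p=1$), the logarithmic Minkowski problem ($p=0$, see \cite{BLYZ2}) and the centro-affine one ($p=-n$, see \cite{CW}). We call $\mu$ \emph{discrete} if its support is finite. The solutions are then polytopes. Their existence was studied by Hug, Lutwak, Yang and Zhang \cite{HLYZ} for $p>1$, by Stancu \cite{St1}, Zhu \cite{Zhu0} and B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ} for $p=0$, and by Zhu \cite{Zhu1,Zhu2} for the other $p<1$.

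To what extent does $\mu$ determine $K$? For $p\geq1$ the solution is unique, up to translations if $p=1$ and up to dilations if $p=n$ \cite{Lut,Sch}. For $p<1$ the variational problem behind \eqref{eq:mink} is no longer convex and uniqueness fails, as shown for example by Andrews \cite{And2}, Jian, Lu and Wang \cite{JLW} and Chen, Li and Zhu \cite{CLZ1,CLZ2}. Much of the work in this range concerns origin-symmetric bodies. In the plane, and for $p=0$, such bodies are determined by $\mu$ unless they are parallelograms. This is due to Stancu \cite{St2} for polygons and to B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ1} in general.

In the absence of uniqueness, the basic question is whether a discrete measure determines $K$ up to finitely many possibilities. Equivalently, can a polytope be deformed without changing its $L_p$ surface area measure? Sard's theorem excludes deformations for generic masses, but gives no information on a prescribed measure. We know of no earlier finiteness theorem valid for all discrete measures, for any exponent $p<1$, even in the plane. This paper provides such theorems.

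\subsection{Main results}
Denote by $\Sol_p(\mu)$ the set of convex bodies that contain the origin in their interior and satisfy \eqref{eq:mink}.

\begin{thm}\label{thmA}
Let $\mu$ be a discrete measure on $S^{n-1}$. If $p$ is irrational, then $\Sol_p(\mu)$ is finite.
\end{thm}

The result is uniform in $\mu$ and $p$, and extends to most rational exponents.

\begin{thm}\label{thmB}
For all $n$ and $m$ there is a finite set $E(n,m)\subset\Q$ with the following property. If $p\in\R\setminus E(n,m)$ and $\mu$ is a discrete measure on $S^{n-1}$ with $m$ atoms, then
\[
\#\Sol_p(\mu)\leq 2^{c\,m^2},
\]
where $c$ depends only on $n$.
\end{thm}

Some exceptions are necessary. Besides $p=1$ and $p=n$ there is $p=0$, where a box can be deformed by diagonal matrices of determinant one. In the plane we show that nothing else happens.

\begin{thm}\label{thmC}
Let $p<1$ and let $\mu$ be a discrete measure on $S^1$ with $m$ atoms. Then $\Sol_p(\mu)$ is infinite if and only if $p=0$ and $\Sol_0(\mu)$ contains a parallelogram. In all other cases it has at most $2^{c\,m^2}$ elements, for an absolute constant $c$.
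\end{thm}

Thus the planar problem has finitely many solutions for every discrete measure precisely when $p\notin\{0,1,2\}$. For $n\geq3$ we do not determine the exceptional exponents; see Section \ref{sec:questions}.

Theorem \ref{thmC} applies to \emph{crystalline curvature flows} \cite{And1}. Fix the outer normals of a convex polygon and numbers $\beta,\gamma_1,\dots,\gamma_m>0$. The flow moves the $i$th edge inwards with speed $\gamma_i\ell_i^{-\beta}$, where $\ell_i$ is its length.

\begin{cor}\label{cor}
Unless $\beta=1$ and the normals are those of a parallelogram, only finitely many convex polygons, up to homothety, shrink homothetically under the flow.
\end{cor}

\subsection{Strategy}
The volume of a polytope with given normals is a piecewise polynomial function of its support numbers. Theorem \ref{thmA} is therefore a consequence of the following statement.

\begin{thm}\label{thmD}
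Let $f\in\R[h_1,\dots,h_m]$ and $\alpha_1,\dots,\alpha_m>0$. If $p\in\R$ is irrational, then the set
\[
Z(f,\alpha,p):=\{h\in\R_{>0}^m:\ h_i\,\partial_if(h)=\alpha_ih_i^p\ \text{ for all } i\}
\]
is finite.
\end{thm}

An arc in $Z(f,\alpha,p)$ lifts, by $y_i=\alpha_ih_i^p$, to the intersection of an algebraic subvariety of $(\C^*)^{2m}$ with a coset of an analytic subgroup of slope $p$. By the work of Ax \cite{Ax1,Ax2}, its Zariski closure is transverse to that subgroup inside a coset of an algebraic subtorus. The Lie algebra of the subtorus is defined over $\Q$. It therefore has as many directions of slope $p'$, for a Galois conjugate $p'$ of $p$, as it has of slope $p$. These extra directions are incompatible with the positivity of the $\alpha_i$.

Ax's theorem has recently been used to show that Gaussian mixtures have finitely many critical points, by Am\'endola and Rodriguez \cite{AR} and by Okuno \cite{Oku}, who adapts an argument of Wang. These are the closest results to Theorem \ref{thmD} that we know.

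To obtain Theorem \ref{thmB} we observe that the set of bad exponents is both countable and definable in an o-minimal structure. This way of proving finiteness comes from the theory of unlikely intersections; see \cite{Ull} and \cite[Section 6]{BU}.

For rational $p$ an arc of solutions is algebraic. In the plane we study the poles of its complexification, following the method used by Hampton and Moeckel \cite{HM} and Albouy and Kaloshin \cite{AK} for central configurations. See also the work of Enciso and Peralta-Salas \cite{EP} on point charges. A count of zeros and poles shows that, apart from parallelograms, $p=1-2/(s-1)$, where $s$ is the number of pairs of parallel edges. These exponents are then excluded.

\subsection{Sketch of the proof of Theorem \ref{thmC} (in the simplest case)}
Suppose that $p<1$ is rational and that no two edges are parallel. An infinite set of solutions gives a complex algebraic curve of polygons. On this curve the edge lengths are $\ell_i=\alpha_ih_i^{p-1}$ and the area is a nonzero constant. At some point of the completed curve a vertex goes to infinity, in a direction $e$. If an adjacent edge is not parallel to $e$, its support number tends to infinity, so its length tends to zero and the next vertex follows the first one. At most one edge is parallel to $e$, and since the polygon is closed its length tends to zero too. The area then tends to zero, which is absurd.

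\subsection{Outline of paper}
Section \ref{sec:prelim} collects what we need about polytopes and o-minimality. Theorems \ref{thmD}, \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:irr}. Section \ref{sec:plane} contains the proofs of Theorem \ref{thmC} and Corollary \ref{cor}. In Section \ref{sec:questions} we discuss the cases that remain open.

\section{Notation and recollections}\label{sec:prelim}

\subsection{Polytopes with given normals}
We refer to \cite{Sch} for the standard facts used here. Write $\mu=\sum_{i=1}^m\alpha_i\delta_{u_i}$, with $\alpha_i>0$ and distinct unit vectors $u_i$. We assume that the $u_i$ lie in no closed hemisphere, since otherwise $\Sol_p(\mu)$ is empty. For $h\in\R^m_{>0}$ set
\[
P(h):=\{x\in\R^n:\langle x,u_i\rangle\leq h_i \text{ for all } i\},\qquad A_i(h):=S_{P(h)}(\{u_i\}).
\]
The facet areas $A_i$ are continuous in $h$, by the weak continuity of surface area measures.

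If $K\in\Sol_p(\mu)$, the support of $S_K$ is $\{u_1,\dots,u_m\}$, so $K$ is a polytope with exactly these facet normals. Hence $h\mapsto P(h)$ identifies $\Sol_p(\mu)$ with
\begin{equation}\label{eq:sol}
\{h\in\R^m_{>0}:\ h_iA_i(h)=\alpha_ih_i^p\ \text{ for all } i\}.
\end{equation}

\begin{lemma}\label{lem:chambers}
The set \eqref{eq:sol} is contained in a union of at most $(m^{n+1}+1)^m$ sets $Z(V,\alpha,p)$, where each $V$ is a real polynomial of degree $n$.
\end{lemma}

\begin{proof}
To each minimal linear relation $\sum c_iu_i=0$ attach the hyperplane $\sum c_ih_i=0$. There are at most $m^{n+1}$ such hyperplanes, and they cut $\R^m_{>0}$ into at most $(m^{n+1}+1)^m$ open chambers.

For a basis $(u_j)_{j\in B}$ of $\R^n$, let $x_B(h)$ be the solution of $\langle x,u_j\rangle=h_j$, $j\in B$. For $i\notin B$, the linear form $\langle x_B(h),u_i\rangle-h_i$ defines one of our hyperplanes, so it has constant sign on each chamber. On a chamber, therefore, $P(h)$ is a simple polytope with a fixed normal fan, whose vertices are linear in $h$. Its volume is a polynomial $V$ of degree $n$, and $\partial_iV=A_i$. By continuity this equality holds on the closure of the chamber in $\R^m_{>0}$.
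\end{proof}

\subsection{O-minimality and fewnomials}
The real exponential field $\R_{\exp}$ is o-minimal by a theorem of Wilkie \cite{Wil}. In particular a countable definable subset of $\R$ is finite, and a definable set is finite if and only if all its points are isolated \cite{vdD}. The sets $Z(f,\alpha,p)$ with $\deg f\leq n$ form a definable family, parametrised by $p$, $\alpha$ and the coefficients of $f$.

In the coordinates $\log h_i$, the equations of $Z(f,\alpha,p)$ are polynomials of degree at most $n$ in the functions $h_i$ and $h_i^p$. These functions form a Pfaffian chain of length $2m$ and degree one. The following is thus a special case of Khovanskii's bound \cite{Kho}, in the form given in \cite[Corollary 3.3]{GV}.

\begin{thm}[Khovanskii]\label{thm:kho}
If $\deg f\leq n$, then for every $p\in\R$ the set $Z(f,\alpha,p)$ has at most $2^{c_0m^2}$ connected components, where $c_0$ depends only on $n$.
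\end{thm}

\section{Irrational exponents}\label{sec:irr}

\subsection{A tangential form of Ax--Schanuel}
We trivialise the tangent bundle of the torus $(\C^*)^r$ by the forms $dz_j/z_j$. The tangent space of a subvariety at a smooth point $w$ is then a subspace $T_w\subset\C^r$.

The next lemma is a version of the theorems of Ax \cite{Ax1,Ax2}. We include a proof, in the spirit of \cite{BCFN}.

\begin{lemma}\label{lem:ax}
Let $\varphi:\C^r\to\C^m$ be a linear map. Let $\gamma:(0,1)\to(\C^*)^r$ be a real analytic arc along which $\varphi(\log\gamma)$ is constant, and let $W$ be its Zariski closure. There are a subspace $\g\subset\C^r$ defined over $\Q$ and a smooth dense Zariski open subset $W^\circ\subset W$ such that
\[
T_w\subset\g\quad\text{and}\quad\varphi(T_w)=\varphi(\g)\qquad\text{for all } w\in W^\circ .
\]
\end{lemma}

\begin{proof}
By analyticity, $W$ is irreducible and every subarc of $\gamma$ is Zariski dense in it. Let $W^\circ$ be the set of smooth points at which $\dim\varphi(T_w)$ is maximal, and put $\g:=\sum_{w\in W^\circ}T_w$.

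Choose a point of the arc in $W^\circ$. Near this point, the holomorphic map $\Phi=\varphi\circ\log$ has constant rank on $W^\circ$. It therefore maps a neighbourhood submersively onto a submanifold $M\subset\C^m$, and there $\varphi(T_w)=T_{\Phi(w)}M$. As $\Phi$ is constant on the arc, $\varphi(T_w)$ is constant on a subarc. But $w\mapsto\varphi(T_w)$ is a morphism from $W^\circ$ to a Grassmannian, so it is constant on $W^\circ$. Its value is then $\varphi(\g)$.

It remains to see that $\g$ is defined over $\Q$. Its annihilator is
\[
A=\Big\{c\in\C^r:\ \sum c_j\,dz_j/z_j=0\text{ on }W^\circ\Big\}.
\]
Let $B\subset\C^r$ be the subspace defined by the equations $\sum c_j\ord_D(z_j)=0$, where $D$ runs over the prime divisors of a smooth projective model of $W$. Taking residues gives $A\subset B$. Conversely, $B$ is spanned by integer vectors. For such a vector $c$, the function $\prod z_j^{c_j}$ has trivial divisor, so it is constant and $c\in A$. Hence $A=B$.
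\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Suppose that $Z(f,\alpha,p)$ is infinite. Being definable, it has a non-isolated point. Being real analytic, it then contains a nonconstant real analytic arc $h(t)$. Put $y_i(t)=\alpha_ih_i(t)^p$, and let $W$ be the Zariski closure of the arc $(h(t),y(t))$ in $(\C^*)^m\times(\C^*)^m$. We write tangent vectors as $(\xi,\eta)$, with $\xi_i=dh_i/h_i$ and $\eta_i=dy_i/y_i$. Lemma \ref{lem:ax} applies with
\[
\varphi(\xi,\eta)=\eta-p\,\xi .
\]
Let $\g$ and $W^\circ$ be as in that lemma.

\subsubsection{An orthogonality relation}
The arc $h(t)$ consists of critical points of $f(h)-\frac1p\sum\alpha_ih_i^p$, so this function is constant on it. The algebraic equations
\[
y_i=h_i\,\partial_if(h),\qquad f(h)-\frac1p\sum_i y_i=\text{constant}
\]
thus hold on the arc, and hence on $W$. Differentiating the second equation and using the first, we get $\sum y_i(\eta_i-p\xi_i)=0$ for every $w=(h,y)\in W^\circ$ and $(\xi,\eta)\in T_w$. Since $\varphi(T_w)=\varphi(\g)$, this says that for each fixed $X\in\varphi(\g)$ the linear function $\sum X_iy_i$ vanishes on $W$. Differentiating once more,
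\begin{equation}\label{eq:orth}
\sum_i y_i\,\eta_i\,X_i=0\qquad\text{for all }(\xi,\eta)\in T_w,\ X\in\varphi(\g).
\end{equation}

Now fix a point $w\in W^\circ$ of the arc at which its velocity is nonzero. The $y_i$ are positive there, so $\sum y_ia_i\overline{b_i}$ is a Hermitian inner product on $\C^m$. The space $\varphi(\g)$ is stable under complex conjugation, because $\g$ is defined over $\Q$ and $p$ is real. Hence \eqref{eq:orth} means that
\begin{equation}\label{eq:perp}
\eta\perp\varphi(\g)\qquad\text{for all }(\xi,\eta)\in T_w .
\end{equation}

\subsubsection{Conjugating the exponent}
For $\lambda\in\C$ set
\[
L_\lambda:=\{v\in\C^m:(v,\lambda v)\in\g\},\qquad N_\lambda:=\{(v,\lambda v):v\in L_\lambda\}.
\]
As $p\notin\Q$, there is a field automorphism $\sigma$ of $\C$ with $p':=\sigma(p)\neq p$. It preserves $\g$, so $\sigma(L_p)=L_{p'}$. In particular $L_p$ and $L_{p'}$ have the same dimension $d$. The space
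\[
N:=N_p\oplus N_{p'}
\]
has dimension $2d$. We estimate $\dim(T_w\cap N)$ in two ways.

The kernel of $\varphi|_\g$ is $N_p$, and $\varphi(N_{p'})=L_{p'}$. Therefore $L_{p'}\subset\varphi(\g)$, and $N$ is the preimage of $L_{p'}$ in $\g$. Since $\varphi(T_w)=\varphi(\g)$, the map $\varphi:T_w\cap N\to L_{p'}$ is surjective. Its kernel contains the velocity of the arc. Hence
\[
\dim(T_w\cap N)\geq d+1 .
\]

Next consider the map $N\to L_{p'}$ that sends $(\xi,\eta)$ to the orthogonal projection of $\eta$ onto $L_{p'}$. It is surjective already on $N_{p'}$, because $p'\neq0$. So its kernel has dimension $d$. By \eqref{eq:perp} this kernel contains $T_w\cap N$, and hence
\[
\dim(T_w\cap N)\leq d .
\]
This contradiction proves Theorem \ref{thmD}. \qed

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
Theorem \ref{thmA} follows from Theorem \ref{thmD} and Lemma \ref{lem:chambers}.

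Let $E(n,m)$ be the set of $p\in\R$ such that $Z(f,\alpha,p)$ has a non-isolated point for some $\alpha\in\R^m_{>0}$ and some $f$ of degree at most $n$. This set is definable in $\R_{\exp}$. By Theorem \ref{thmD} it is contained in $\Q$, so it is finite.

If $p\notin E(n,m)$, each set $Z(V,\alpha,p)$ of Lemma \ref{lem:chambers} is finite, and Theorem \ref{thm:kho} bounds its cardinality. Therefore
\[
\#\Sol_p(\mu)\leq (m^{n+1}+1)^m\,2^{c_0m^2}\leq 2^{(c_0+n+2)m^2}.
\]
This proves Theorem \ref{thmB}. \qed

\section{Rational exponents in the plane}\label{sec:plane}

\subsection{Polygons}\label{sec:polygons}
Let $n=2$ and $p<1$, and put
\[
k:=1-p>0 .
\]
Order the $u_i$ counterclockwise, with indices modulo $m$, and let $J$ be the rotation by $\pi/2$. Consecutive normals are linearly independent. For $h\in\C^m$ we can thus define vertices $x_i\in\C^2$, edge lengths $\ell_i$ and an area $V$ by
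\[
\langle x_i,u_i\rangle=\langle x_{i+1},u_i\rangle=h_i,\qquad x_{i+1}-x_i=\ell_i\,Ju_i,\qquad V=\frac12\sum_i h_i\ell_i .
\]
Here the scalar product is extended bilinearly. The $x_i$ and $\ell_i$ are linear in $h$, we have $\partial_iV=\ell_i$, and
\begin{equation}\label{eq:closed}
\sum_i\ell_iu_i=0 .
\end{equation}
By translation invariance, $V$ is a quadratic form in the $\ell_i$.

If $h\in\R^m_{>0}$ and all the $\ell_i$ are positive, then the $x_i$ are the vertices of $P(h)$. Hence
\begin{equation}\label{eq:plane}
\Sol_p(\mu)=\{h\in\R^m_{>0}:\ \ell_i=\alpha_ih_i^{-k}\text{ for all }i\}=Z(V,\alpha,p).
\end{equation}

A \emph{pair} is a set $a=\{j,j'\}$ of indices with $u_{j'}=-u_j$. Let $s$ be the number of pairs. A pair divides the other indices into two nonempty \emph{sides}, according to the open half circle that contains $u_i$. We set
\[
w_a:=h_j+h_{j'},\qquad \delta_a:=\ell_j-\ell_{j'} ,
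\]
the latter being defined up to sign. We will use three facts.
\begin{itemize}
\item[(P1)] The width $w_a$ is a linear combination of the $\ell_i$ on either one of the two sides. Indeed $w_a=\langle x_{j+1}-x_{j'},u_j\rangle=\langle x_j-x_{j'+1},u_j\rangle$.
\item[(P2)] The difference $\delta_a$ is a linear combination of the $\ell_i$ with $i\notin a$, by \eqref{eq:closed}.
\item[(P3)] $V-w_a\ell_j$ is a quadratic form in the $\ell_i$ with $i\notin a$.
\end{itemize}
To see (P3), add to the polygon the segment $[0,\lambda Ju_j]$. This adds $\lambda$ to $\ell_j$ and $\ell_{j'}$, adds $\lambda w_a$ to $V$, and does not change the other $\ell_i$. These are polynomial identities in $h$ and $\lambda$, so we may take $\lambda=-\ell_j$ and apply (P2).

\subsection{Poles of a curve of solutions}\label{sec:poles}
From here to the end of Section \ref{sec:exclude}, assume that $p$ is rational and that $\Sol_p(\mu)$ is infinite. By \eqref{eq:plane} this set is semialgebraic, so it contains a nonconstant semialgebraic analytic arc $h(t)$. Let $C$ be the smooth projective model of the complex Zariski closure of the arc. It is an irreducible curve, on which the $h_i$ and $\ell_i$ are nonzero rational functions.

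On the arc $2V=\sum\alpha_ih_i^p$, and so $2\dot V=p\sum\ell_i\dot h_i=p\dot V$. Hence \emph{$V$ is a positive constant on $C$.}

For a point $z\in C$, write $|g|=e^{-\ord_z g}$, and use the maximum norm for vectors. A suitable power of the relation $\ell_i=\alpha_ih_i^{-k}$ holds on $C$. Therefore
\begin{equation}\label{eq:abs}
|\ell_i|=|h_i|^{-k}.
\end{equation}

\begin{prop}\label{prop:types}
Let $z\in C$ be a point at which $|h_i|\neq1$ for some $i$. There are a pair $a=\{j,j'\}$ and numbers $R\geq S\geq1$, with $R>1$, such that:
\begin{enumerate}
\item $|\ell_j|=|\ell_{j'}|=R$ and $|h_j|=|h_{j'}|=R^{-1/k}$;
\item $|h_i|=R$ for all $i$ on one side of $a$, and $|h_i|=S$ for all $i$ on the other side;
\item if $S>1$, then $k=1$.
\end{enumerate}
\end{prop}

We then say that $z$ has \emph{type} $a$.

\begin{proof}
Call a vertex \emph{large} if $|x_i|>1$. Its \emph{direction} is the line in $\C^2$ spanned by the leading coefficient of its Laurent expansion at $z$. We start with two observations.
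\begin{itemize}
\item If neither end of the $i$th edge is large, then $|h_i|\leq1$ and $|\ell_i|\leq1$. So $|h_i|=1$, by \eqref{eq:abs}.
\item Suppose that one end $x$ of the $i$th edge is large, and that its direction is not $\C Ju_i$. Then $|h_i|=|x|$, and so $|\ell_i|<1$. The other end thus has the same norm and the same direction as $x$.
\end{itemize}
By the first observation there is a large vertex. By the second, adjacent large vertices always have the same direction.

\emph{Suppose that some vertex is not large.} Let $x_{j+1},\dots,x_{j'}$ be a maximal string of consecutive large vertices. The edges $j$ and $j'$ are distinct, and each has exactly one large end. Both are therefore parallel to the common direction of the string, and $\{j,j'\}$ is a pair. The edges between them are not parallel to this direction. So all vertices of the string have the same norm $R$, and $|h_i|=R$ for these edges. Moreover $|\ell_j|=|\ell_{j'}|=R$.

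The edges that meet the string are those whose normal lies in a closed half circle with end points $u_j$ and $u_{j'}$. Distinct maximal strings meet disjoint sets of edges, while any closed half circle contains $u_j$ or $u_{j'}$. Hence there is no other string, and the statement holds with $S=1$.

\emph{Suppose that all vertices are large.} They have a common direction, and $|\ell_i|<1$ for every edge not parallel to it. If at most one edge were parallel to it, \eqref{eq:closed} would give $|\ell_i|<1$ for all $i$, contradicting $|V|=1$. So the edges parallel to this direction form a pair $a=\{j,j'\}$. The vertices of the two sides have norms $R\geq S>1$, and (2) holds.

Put $\Lambda=|\ell_j|$, so that $\Lambda\leq R$. Since $|V|=1$, (P3) gives $|w_a|=\Lambda^{-1}$. By (P1) we have $|w_a|\leq R^{-k}$. Thus
\[
R\geq\Lambda\geq R^k>1,
\]
and $k\leq1$. By (P2) we also have $|\ell_{j'}|=\Lambda$. Therefore $\Lambda^{-1}=|h_j+h_{j'}|\leq\Lambda^{-1/k}$, and $k\geq1$. Hence $k=1$ and $\Lambda=R$.
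\end{proof}

\subsection{Counting zeros and poles}

\begin{prop}\label{prop:count}
Every $\delta_a$ is constant on $C$, every pair is the type of some point, and every index belongs to a pair. Moreover one of the following holds:
\begin{enumerate}
\item $k=1$ and $s=2$;
\item $k=2/(s-1)$, all the $\delta_a$ are nonzero, and $S=1$ at every point that has a type.
\end{enumerate}
\end{prop}

\begin{proof}
At a point of type $a$ we have $|\delta_a|\leq1$ by (P2). At any other point, both edges of $a$ have $|\ell_i|\leq1$. So $\delta_a$ has no poles and is constant. Note also that, by (P2), $\delta_a=0$ as soon as some point of type $a$ has $S>1$.

Let $M_a$ and $M'_a$ be the sums of $\log R$ and of $\log S$ over the points of type $a$. The two indices of $a=\{j,j'\}$ lie on opposite sides of every other pair. The divisor of $h_jh_{j'}$ has degree zero, and therefore
\begin{equation}\label{eq:degree}
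\frac2k\,M_a=\sum_{b\neq a}(M_b+M'_b)\qquad\text{for every pair }a .
\end{equation}
Since $h$ is not constant, some $M_a$ is positive. By \eqref{eq:degree} it follows that $s\geq2$ and that every $M_a$ is positive.

Suppose that $i$ belongs to no pair. Then $h_i$ has no zeros, hence no poles. Let $j$ be the first index after $i$ that belongs to a pair, say $a$. The indices $i$ and $j$ lie on the same side of every pair $b\neq a$, so $h_j$ has no poles either. But $h_j$ vanishes at the points of type $a$, a contradiction.

Assume that $\delta_a=0$ for some $a=\{j,j'\}$. Then $|h_j|=|h_{j'}|$ everywhere, by \eqref{eq:abs}. So $R=S$ at all points of type $b\neq a$. This gives $k=1$ and $\delta_b=0$, and then, exchanging $a$ and $b$, also $R=S$ at the points of type $a$. Thus $M'_b=M_b$ for all pairs $b$. Summing \eqref{eq:degree} over all pairs gives $s=2$.

If no $\delta_a$ vanishes, then $S=1$ at every point that has a type. Summing \eqref{eq:degree} now gives $2/k=s-1$.
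\end{proof}

\subsection{The remaining exponents}\label{sec:exclude}

\begin{prop}\label{prop:exclude}
Case (2) of Proposition \ref{prop:count} does not occur.
\end{prop}

\begin{proof}
Assume that it does. Take a point of type $a=\{j,j'\}$, labelled so that the large vertices are $x_{j+1},\dots,x_{j'}$, and work in the field of Puiseux series at this point. We have $\ell_{j'}=\ell_j(1-\delta_a/\ell_j)$. Hence
\[
h_{j'}=c\,h_j\,(1-\delta_a/\ell_j)^{-1/k}
\]
for some $c\in\C^*$, since a series with a constant power is constant. It follows that
\[
w_a=h_j\Big(1+c+\frac{c\,\delta_a}{k\,\ell_j}+O(R^{-2})\Big),
\]
where $O(r)$ denotes a series of absolute value at most $r$. As $\delta_a$ is a nonzero constant,
\begin{equation}\label{eq:width}
|w_a|=R^{-1/k}\quad\text{or}\quad|w_a|=R^{-1-1/k}.
\end{equation}
We distinguish four cases.

\smallskip
\emph{The case $s=2$, $k=2$.} By (P1) we have $|w_a|\leq R^{-2}$. This contradicts \eqref{eq:width}, which gives $|w_a|\geq R^{-3/2}$.

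\smallskip
\emph{The case $s=3$, $k=1$.} The polygons are hexagons with parallel opposite edges. Multiplying $u_i$ and $h_i$ by a positive number, and dividing $\ell_i$ by it, preserves the vertices, the area and the equations $h_i\ell_i=\alpha_i$. We may therefore take the normals to be $\pm v_1,\pm v_2,\pm v_3$, with $v_1+v_2+v_3=0$ and $\det(v_1,v_2)=1$. Write $\ell_a^\pm$ and $\alpha_a^\pm$ for the length and the mass attached to $\pm v_a$.

By \eqref{eq:closed}, the three differences $\ell_a^+-\ell_a^-$ are equal. Their common value is a real constant $2\varepsilon$. Put $\zeta_a=(\ell_a^++\ell_a^-)/2$. Then $w_1=\zeta_2+\zeta_3$, and similarly for $w_2$ and $w_3$. Moreover
\[
V=\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1-\varepsilon^2=\zeta_1w_1+\zeta_2\zeta_3-\varepsilon^2 .
\]
Indeed both sides have derivative $w_a$ with respect to $\zeta_a$, and they agree on the triangle $\zeta_1=\zeta_2=\zeta_3=\varepsilon$.

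We evaluate this identity at a point of type $1$. There
\[
\zeta_1w_1=\zeta_1\Big(\frac{\alpha_1^+}{\zeta_1+\varepsilon}+\frac{\alpha_1^-}{\zeta_1-\varepsilon}\Big)
\]
takes the value $\alpha_1^++\alpha_1^-$, because $\zeta_1$ has a pole. One of $\ell_2^+,\ell_2^-$ vanishes, so $\zeta_2=\pm\varepsilon$. Also $w_1$ vanishes, so $\zeta_3=-\zeta_2$. Hence
\[
V=\alpha_1^++\alpha_1^--2\varepsilon^2 .
\]
The same holds for the other two pairs. Add the three equations and recall that the sum of all six masses is $2V$. We get $V=-6\varepsilon^2$, contradicting $V>0$.

\smallskip
\emph{The case $s=4$, $k=2/3$.} Write $x_{j+1}=X\,Ju_j+h_ju_j$, so that $|X|=R$. For $i$ between $j$ and $j'$, the constant $c_i=\langle Ju_j,u_i\rangle$ is nonzero, and $h_i=c_iX(1+\epsilon_i)$, where
\[
c_iX\epsilon_i=h_j\langle u_j,u_i\rangle+\sum_{j<l<i}\ell_l\,\langle Ju_l,u_i\rangle .
\]
Here $|h_j|=R^{-3/2}$ and $|\ell_l|=R^{-2/3}$, so $|\epsilon_i|\leq R^{-5/3}$. Fix a cube root of $X$. For some constants $b_i$ we have
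\[
\ell_i=b_iX^{-2/3}(1+\epsilon_i)^{-2/3}=b_iX^{-2/3}+O(R^{-7/3}).
\]
Substituting this in the formula for $\epsilon_i$ shows that $\epsilon_i$ is a constant multiple of $X^{-5/3}$, up to an error $O(R^{-5/2})$. Hence, for some constants $b_i'$,
\[
\ell_i=b_iX^{-2/3}+b_i'X^{-7/3}+O(R^{-19/6}).
\]
By (P1), $w_a$ has an expansion of the same form. So $|w_a|$ is $R^{-2/3}$, or $R^{-7/3}$, or at most $R^{-19/6}$. But \eqref{eq:width} says that it is $R^{-3/2}$ or $R^{-5/2}$.

\smallskip
\emph{The case $s\geq5$, $k\leq1/2$.} Here we argue on the real arc, and $|\cdot|$ is the usual absolute value. For each pair $a=\{j,j'\}$ put $\zeta_a=(\ell_j+\ell_{j'})/2>0$. The width of a convex polygon in the direction $u_j$ is $\frac12\sum_i\ell_i|\det(u_i,u_j)|$. Since every index belongs to a pair, we get
\begin{equation}\label{eq:cauchy}
w_a=\sum_b c_{ab}\,\zeta_b
\end{equation}
with constants $c_{ab}\geq0$. As $\delta_a$ is constant, $\dot\ell_j=\dot\ell_{j'}=\dot\zeta_a$. Differentiating \eqref{eq:plane} then gives
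\begin{equation}\label{eq:wdot}
\dot w_a=-\frac{\dot\zeta_a}{k}\Big(\frac{h_j}{\ell_j}+\frac{h_{j'}}{\ell_{j'}}\Big).
\end{equation}

The arc is not constant, so at some time $r:=\max_b|\dot\zeta_b|/\zeta_b$ is positive. Let $a$ attain the maximum. By \eqref{eq:cauchy} we have $|\dot w_a|\leq r\,w_a$. On the other hand $\ell_j$ and $\ell_{j'}$ are both smaller than $2\zeta_a$, so \eqref{eq:wdot} gives
\[
|\dot w_a|>\frac{r\,\zeta_a}{k}\cdot\frac{w_a}{2\zeta_a}\geq r\,w_a .
\]
This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $\Sol_p(\mu)$ is infinite. By Theorem \ref{thmA}, $p$ is rational. By Propositions \ref{prop:count} and \ref{prop:exclude}, $p=0$ and the normals form exactly two pairs. The solutions are therefore parallelograms.

Conversely, let $K\in\Sol_0(\mu)$ be a parallelogram. For $\lambda>0$ consider the linear map that multiplies its two edge directions by $\lambda$ and $\lambda^{-1}$. It preserves the normals. It also preserves each product $h_i\ell_i$, which is twice the area of the triangle spanned by the origin and an edge. The images of $K$ are thus infinitely many solutions.

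When $\Sol_p(\mu)$ is finite, the bound on its cardinality follows from \eqref{eq:plane} and Theorem \ref{thm:kho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put the centre of homothety at the origin. A polygon shrinks homothetically if and only if $\gamma_i\ell_i^{-\beta}=c\,h_i$ for all $i$ and some $c>0$. In particular all $h_i$ are positive. After a dilation we may assume that $c=1$. The equations are then those of \eqref{eq:plane}, with $k=1/\beta$ and $\alpha_i=\gamma_i^{1/\beta}$, and Theorem \ref{thmC} applies.
\end{proof}

\section{Exceptional exponents in higher dimension}\label{sec:questions}

\subsection{Two questions}
For $n\geq3$, Theorem \ref{thmB} leaves finitely many rational exponents undecided for each number of facets. Our proof does not identify them, nor does it show that their number is bounded as $m$ grows. The argument of Section \ref{sec:irr} needs a conjugate of $p$ different from $p$, and that of Section \ref{sec:plane} uses the cyclic order of the edges. In view of Theorem \ref{thmC} we ask the following.

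\begin{question}
Let $n\geq3$ and let $p<1$ be a nonzero rational number. Is $\Sol_p(\mu)$ finite for every discrete measure $\mu$?
\end{question}

\begin{question}
Let $n\geq 3$ and let $\mu$ be a discrete measure with $\Sol_0(\mu)$ infinite. Must the support of $\mu$ lie in the union of two complementary proper subspaces of $\R^n$?
\end{question}

\begin{rmk}
In these questions, as in our theorems, the origin must be an interior point of $K$. For $p<1$, equation \eqref{eq:mink} does not see the facets through the origin. For instance, all pyramids with apex at the origin and a base of given area in a given affine hyperplane have the same $L_p$ surface area measure.
\end{rmk}

\end{document}
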